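\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\DD}{\mathbb D}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\mi}{\mathrm{mid}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Asymptotically exact uncertainty quantification with fully Bayesian deep neural networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
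\maketitle

\begin{abstract}
We study nonparametric regression with a fully connected ReLU network prior that has random depth and width and independent Gaussian weights. When the likelihood is raised to a power such as $1-1/\log n$, we prove that the posterior is asymptotically exactly calibrated at almost every function in a H\"older ball, and at almost every non-degenerate composition of such functions. Uninflated pointwise credible intervals contain the truth at the nominal fraction of inputs. The ratio of the $L_2$-credible radius to the error of the posterior mean tends to one. This error is of minimax order, and no estimator improves on it by even a constant factor, except on a null set of truths. For the ordinary posterior we show that credible balls in the empirical norm cover these truths after inflation by any factor larger than one. The prior depends on neither the sample size, the smoothness nor the compositional structure.
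\end{abstract}

\section{Introduction}

Error bars are one of the main reasons for putting a prior on the weights of a neural network. The posterior returns an interval with every prediction, and users read a $95\%$ interval as one that contains the true value at about $95\%$ of the inputs. We ask whether this reading can be justified.

The recovery properties of deep networks are by now well understood. Least squares estimators adapt to compositional structure and attain nearly minimax rates \cite{SH,Suzuki,KL}. Posteriors do the same under sparse \cite{PR}, Gaussian \cite{KK} and heavy-tailed \cite{CE} priors. Several of these results concern fractional posteriors \cite{BPY}; see also \cite{NWA} for shallow networks under a prior that does not depend on the sample size.

Coverage is more delicate, even for linear models. Cox \cite{Cox} and Freedman \cite{Freedman} showed that uninflated credible balls can fail at almost every draw from the prior. Confidence sets cannot be both honest and adaptive over a wide range of smoothness levels \cite{RvdV}. Positive results for adaptive priors therefore exclude some truths, and usually inflate the credible sets by a large constant or a logarithmic factor \cite{SVZ,RS}. For pointwise intervals, coverage averaged over the inputs was proposed as a criterion by Wahba \cite{Wahba} and Nychka \cite{Nychka}, and was studied for adaptive Gaussian process priors in \cite{SvdV}.

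Much less is known for networks. Wang and Ro\v ckov\'a \cite{WR} treat certain functionals. Franssen and Szab\'o \cite{FS} train a network on part of the data and place a prior on its last layer. Assuming known smoothness and nearly orthogonal learned features, they obtain coverage after inflation by a multiple of $\log^3n$. Bieringer et al.\ \cite{BKST} treat shallow networks whose width is set by the smoothness. The closest work is that of Ohn \cite{Ohn}, who constructs honest and adaptive balls at typical H\"older and compositional functions, generated by random wavelet series. To do so he adds a complexity term to the squared credible radius, or a Gaussian perturbation to the prior, and then applies a fixed inflation factor. He points out that no lower bound is known for the posterior spread of a deep network, so that no deterministic inflation of its own credible balls has been shown to suffice.

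In this work we determine that spread to first order, and find that it is the correct one. Our prior is a plain fully connected network with Gaussian weights. At almost every truth, its slightly tempered posterior gives pointwise intervals with average coverage tending to exactly $1-\alpha$. It also gives a credible radius asymptotically equal to the actual error, and an efficient posterior mean. No sample splitting, correction or blow-up is involved. For the ordinary posterior, every inflation factor above one gives coverage of balls in the empirical norm.

The proof has two parts. First, a dense $W\times W$ layer can be read as a table of $W^2$ independent random numbers by a subnetwork with only $W^{1+o(1)}$ parameters. The network prior therefore contains a copy of the random series that generates the truth, at a cost of $\exp(-o(n\eps_n^2))$ in prior mass, where $\eps_n$ is the minimax rate. Storing $W^2$ prescribed numbers in a network of width $W$ is a known device \cite{KL}, and so is bit extraction \cite{BMM}. The new point is that the table stays random, so its entries cost no prior mass. Second, we prove that any prior containing such a copy has asymptotically the same marginal posteriors as an oracle. Relations between small redundancy and small regret of a posterior mean are familiar from mismatched estimation \cite{Verdu}, where they are integrated over the noise level, and from universal priors in empirical Bayes \cite{CTHP}. We need a statement about posterior distributions, at each sample size and for a fixed truth. We derive it from Stein's identity \cite{Stein}, in a way reminiscent of the overlap identities of spin glass theory \cite{GG}.

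Section~\ref{sec:main} contains the prior, the assumptions and the theorems, and Section~\ref{sec:disc} discusses their limits. The theorems are proved in Appendix~\ref{app:main}. The proofs rest on the network construction of Appendix~\ref{app:net}, the properties of random series in Appendix~\ref{app:series}, and the general comparison of posteriors in Appendix~\ref{app:general}.

\section{Main results}\label{sec:main}

The data $\DD_n=((X_1,Y_1),\dots,(X_n,Y_n))$ follow the random design model
\[
Y_i=f_0(X_i)+Z_i,\qquad Z_i\stackrel{iid}{\sim}N(0,1),\quad X_i\stackrel{iid}{\sim}P_X,
\]
where the errors are independent of the design and $P_X$ is a law on $[0,1]^d$. We write $\|\cdot\|_2$ for the norm of $L_2(P_X)$ and $\|f\|_n^2=n^{-1}\sum_{i\le n}f(X_i)^2$.

\subsection{The fully Bayesian deep neural network}

A network of depth $L$ and width $W$ has $L$ fully connected hidden layers of $W$ neurons each, the activation $z\mapsto z_+=\max(z,0)$, and an affine output. We truncate the output to $[-F,F]$, where $F$ is a known bound for the regression function. Let $\Pi$ be the law of the resulting random function.

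\begin{assumption}\label{ass:prior}
The pair $(L,W)$ has a probability mass function $\pi$ with
\[
-\log\pi(L,W)\le C\,(LW)^2e^{-(\log LW)^{2/3}},\qquad L,W\ge1.
\]
Given $(L,W)$, all weights and biases are independent centred normal variables with variances in $[1/W,2]$.
\end{assumption}

Independent geometric or polynomially decaying laws for $L$ and $W$ are allowed. So are standard normal weights and the usual variances $1/W$ and $2/W$. For $\gamma_n\in(0,1]$ the posterior is
\[
\Pi_n(df)\propto\exp\Big(-\frac{\gamma_n}2\sum_{i=1}^n(Y_i-f(X_i))^2\Big)\,\Pi(df),
\]
and $\bar f_n$ is its mean. We consider the ordinary posterior, $\gamma_n=1$, and the following vanishing modification of it.

\begin{assumption}\label{ass:power}
The powers satisfy $\gamma_n\to1$ and $1-\gamma_n\ge(\log n)^{-C}$ for large $n$.
\end{assumption}

\subsection{Assumptions on the regression function}

We consider compositional functions as in \cite{SH,KL}. Put $v_i=x_i$ for $i\le d$, and
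\begin{equation}\label{eq:graph}
v_i=h_i(v_{S_i}),\quad i=d+1,\dots,I,\qquad f_\xi(x)=v_I .
\end{equation}
Here $S_i\subset\{1,\dots,i-1\}$ has $t_i\ge1$ elements and $v_{S_i}=(v_j)_{j\in S_i}$. The function at node $i$ has smoothness $\beta_i>0$ and is given by
\begin{equation}\label{eq:series}
h_i=h_i^\circ+\tau_ig_i,\qquad g_i(z)=\sum_{j\ge0}\sum_{e}\sum_{l\in\ZZ^{t_i}}2^{-j\beta_i}\,\xi_{ijel}\,\psi_{ie}(2^jz-l),\qquad \xi_{ijel}\in[-1,1].
\end{equation}
The index $e$ runs over a finite non-empty set, and $\tau_i\ge0$.

\begin{assumption}\label{ass:truth}
For an integer $r>\max(1,\max_i\beta_i)$, the functions $h_i^\circ$ and $\psi_{ie}$ are of class $C^r$. The $\psi_{ie}$ are non-zero and compactly supported. We have $\beta_i>1$ unless $S_i\subset\{1,\dots,d\}$, and $\|f_\xi\|_\infty\le F$ for all $\xi$. The reference measure $\mu$ makes the coefficients i.i.d., with a log-concave density on $[-1,1]$ that is bounded away from zero.
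\end{assumption}

The rate associated with this class, see \cite{SH}, is
\[
\eps_n=n^{-s/(2s+1)},\qquad s=\min_i\beta_i/t_i .
\]
A node attaining this minimum must have a real influence on the output.

\begin{definition}
We call $\xi$ \emph{regular} if there is a node $i$ with $\tau_i>0$ and $\beta_i/t_i=s$ such that $v_{S_i}(X)$ has a Lebesgue density and $\partial v_I/\partial v_i\ne0$, $P_X$-almost surely. The derivative is taken by the chain rule through the later nodes.
\end{definition}

The basic example has a single node, Daubechies wavelets, the scaling function part in $h^\circ$, and uniform coefficients. Then \eqref{eq:series} describes a ball of the H\"older--Zygmund space $B^\beta_{\infty\infty}$, for any $\beta>0$, and $\mu$ is the Lebesgue product measure on that ball. Every $\xi$ is regular if $P_X$ has a density, and $\eps_n=n^{-\beta/(2\beta+d)}$. Additive and index models are obtained by including linear nodes with $\tau_i=0$ and large $\beta_i$.

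\begin{remark}
Suppose that \eqref{eq:graph} is a tree with root $v_I$ in which each coordinate is used at most once, that all $\tau_i>0$ and $\beta_i>1$, and that $P_X$ has a density. Then almost every $\xi$ is regular. Indeed, the map $z\mapsto2z$ is ergodic modulo $\ZZ^{t_i}$. So at almost every $z$ the series for a given partial derivative of $g_i$ has a non-zero term, and its law has no atoms. By Fubini's theorem, almost surely all partial derivatives of all $h_i$ are non-zero almost everywhere. Such functions preserve absolute continuity of laws, and the claim follows by induction along the tree.
\end{remark}

The measure $\mu$ serves only to define the exceptional set. The truth $f_0=f_\xi$ is fixed as $n\to\infty$. The procedure uses nothing from this subsection apart from $F$.

\subsection{Uncertainty quantification with the network posterior}

We begin with recovery.

\begin{thm}\label{thm:rate}
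Let Assumptions \ref{ass:prior}, \ref{ass:power} and \ref{ass:truth} hold. For $\mu$-almost every regular $\xi$ there are $c,C>0$ such that, with $f_0=f_\xi$ and $\PP_{f_0}$-probability tending to one,
\[
c\,\eps_n^2\le\|\bar f_n-f_0\|_2^2\le\int\|f-f_0\|_2^2\,\Pi_n(df)\le C\eps_n^2 .
\]
Moreover, for every sequence of estimators $\tilde f_n\in L_2(P_X)$ and $\mu$-almost every regular $\xi$,
\begin{equation}\label{eq:pyth}
\frac{\|\tilde f_n-f_0\|_2^2}{\|\bar f_n-f_0\|_2^2+\|\tilde f_n-\bar f_n\|_2^2}\longrightarrow1\qquad\text{in $\PP_{f_0}$-probability}.
\end{equation}
\end{thm}

The competitor in \eqref{eq:pyth} may know the graph, the smoothness, the wavelets and $\mu$. In particular it may be the Bayes estimator for $\mu$. As in parametric efficiency theory, the network posterior mean can be beaten only on a null set.

For $\alpha\in(0,1)$, let $C_\alpha(x)$ be the closed interval between the posterior $\alpha/2$- and $(1-\alpha/2)$-quantiles of $f(x)$. Let $r_\alpha$ be the posterior $(1-\alpha)$-quantile of $\|f-\bar f_n\|_2$. The following is our main result.

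\begin{thm}\label{thm:cov}
Let Assumptions \ref{ass:prior}, \ref{ass:power} and \ref{ass:truth} hold. For $\mu$-almost every regular $\xi$, with $f_0=f_\xi$, and every $\alpha\in(0,1)$,
\begin{align}
P_X\big(x:\ f_0(x)\in C_\alpha(x)\big)&\longrightarrow1-\alpha,\label{eq:point}\\
r_\alpha\big/\|\bar f_n-f_0\|_2&\longrightarrow1\label{eq:ball}
\end{align}
in $\PP_{f_0}$-probability. The length of $C_\alpha(\cdot)$ has $L_2(P_X)$-norm $O_P(\eps_n)$.
\end{thm}

By \eqref{eq:point}, the credible interval at a new random input has frequentist coverage tending to $1-\alpha$. By \eqref{eq:ball}, the ball of radius $Kr_\alpha$ around $\bar f_n$ has coverage tending to one for every $K>1$, and to zero for every $K<1$. The case $K=1$ depends on second order fluctuations, which are the subject of \cite{Cox,Freedman}.

Tempering is used to exclude posterior spread in directions that the data cannot see. Without it we still prove that credible balls are not overconfident. For a centre $\tilde f_n$, let $r_{\alpha,n}(\tilde f_n)$ be the posterior $(1-\alpha)$-quantile of $\|f-\tilde f_n\|_n$.

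\begin{thm}\label{thm:ord}
Let $\gamma_n=1$, and let Assumptions \ref{ass:prior} and \ref{ass:truth} hold. Let $\tilde f_n$ be any sequence of estimators, for instance the posterior mean. For $\mu$-almost every regular $\xi$, with $f_0=f_\xi$, every $\alpha\in(0,1)$ and every $K>1$,
\[
\PP_{f_0}\big(\|f_0-\tilde f_n\|_n\le K\,r_{\alpha,n}(\tilde f_n)\big)\longrightarrow1 .
\]
\end{thm}

\begin{remark}
Suppose that $\pi(L,W)\propto\exp(-(LW)^2e^{-(\log LW)^{2/3}})$. Then the ordinary posterior also contracts in $\|\cdot\|_n$ at rate $n^\eta\eps_n$, for every $\eta>0$. This follows from the usual entropy and prior mass conditions \cite[Chapter~8]{GvdV}. For small $\eta$, the networks with $(LW)^2\le n^{1+\eta}\eps_n^2$ and parameters bounded by $n$ have entropy $O(n^{1+\eta}\eps_n^2\log n)$. Their complement has prior mass at most $\exp(-n^{1+\eta/2}\eps_n^2)$. Lemma~\ref{lem:net} gives mass at least $\exp(-n^{1+o(1)}\eps_n^2)$ to the uniform $\eps_n$-ball around $f_0$.
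\end{remark}

\section{Discussion}\label{sec:disc}

We have shown that one standard deep network prior gives asymptotically exact uncertainty statements, simultaneously over smoothness levels, compositional structures, bases and coefficient laws. The argument never identifies which networks the posterior selects. It needs only a sharp lower bound on the evidence, so the singular parametrization plays no role.

The results have the following limits. They hold at almost every truth, whereas the inflated sets of \cite{FS,Ohn} are honest over deterministic classes. The coverage in \eqref{eq:point} is an average over inputs and gives no guarantee at a prescribed point. For the ordinary posterior we prove only the one-sided Theorem~\ref{thm:ord}, and we do not know whether Theorem~\ref{thm:cov} holds for $\gamma_n=1$. Assumption~\ref{ass:prior} excludes priors that charge a constant or more for each parameter, and we take the noise level as known. Finally, the theorems are asymptotic and concern the exact posterior. They say nothing about the cost of sampling from it.

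\appendix

\section{Proof of the main results}\label{app:main}

We first fix the notation for all appendices. Constants $c,C>0$ do not depend on $n$, and inequalities are meant for large $n$. The Euclidean norm is $|\cdot|$, and $\nu G$ stands for $\int G\,d\nu$. Put
\[
\eps=\eps_n,\quad\gamma=\gamma_n,\quad\kappa=1-\gamma,\quad k=n\eps^2,\quad J_i=\lceil t_i^{-1}\log_2k\rceil,\quad B=\lceil\sqrt{\log n}\rceil,\quad\ell=2^B.
\]
Then $2^{J_it_i}\asymp k$ and $2^{-J_i\beta_i}\le\eps=k^{-s}$. The factor $\ell$ is $n^{o(1)}$, but exceeds every power of $\log n$. We let $R=k\ell^{-c_0}$, where $c_0>0$ is small enough for Lemmas \ref{lem:net} and \ref{lem:lin}.

A coefficient of node $i$ at level $j$ is called \emph{low} if $j\le J_i-B$, \emph{high} if $j>J_i+B$, and \emph{middle} otherwise. Write $h_i=h_i^\lo+h_i^\mi+h_i^\hi$ accordingly, with $h_i^\circ$ included in $h_i^\lo$. Running \eqref{eq:graph} with the functions $h_i^\lo$ gives $v_i^\lo$, $f^\lo$ and $b_i=\partial v_I^\lo/\partial v_i^\lo$. The linearization of $f_\xi$ in the middle coefficients is
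\begin{equation}\label{eq:flat}
f_\xi^\flat=f^\lo+\sum_ib_i\,h_i^\mi(v^\lo_{S_i}).
\end{equation}
The \emph{oracle prior} $\nu$ is the law of $f_\xi^\flat$ under $\mu$, given the low coefficients $\xi^\lo$. Let $\nu_n$ be its ordinary posterior, $\hat f$ the mean of $\nu_n$, and $\sigma_n^2=\nu_n\|f-\hat f\|_2^2$. All statements below hold for almost every regular $\xi$.

\subsection{Proof of Theorem \ref{thm:rate}}

Let $\tilde f_n$ be determined by $\DD_n$ and $\xi^\lo$. Apply Lemma~\ref{lem:oracle}(c) to $G(f)=\|f-\tilde f_n\|_2$. Since $0\le(\nu_nG^2)^{1/2}-\nu_nG\le(\Var_{\nu_n}G)^{1/2}$, it gives
\begin{equation}\label{eq:orpyth}
\|f_0-\tilde f_n\|_2=\big(\sigma_n^2+\|\tilde f_n-\hat f\|_2^2\big)^{1/2}+o_P(\eps).
\end{equation}
In particular $\|f_0-\hat f\|_2=\sigma_n+o_P(\eps)$. Lemma~\ref{lem:anti} now bounds $\sigma_n$ from below, and Lemma~\ref{lem:oracle}(a),(b) bound it from above. With probability tending to one,
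\begin{equation}\label{eq:sigma}
c\eps\le\sigma_n\le C\eps .
\end{equation}

Next take $q=1$ in Theorem~\ref{thm:merge}. Truncating at level $\sqrt K$ shows that the means of $\mathcal P_n$ and $\mathcal Q_n$ differ by at most
\[
C_K\,d_{BL}(\mathcal P_n,\mathcal Q_n)+\int(|z|-\sqrt K)_+\,d(\mathcal P_n+\mathcal Q_n).
\]
Square, take expectations, and let $n$ and then $K$ tend to infinity. This yields
\begin{equation}\label{eq:means}
\|\bar f_n-\hat f\|_2=o_P(\eps).
\end{equation}
The same truncation applied to second moments gives $\Pi_n\|f-\hat f\|_2^2=\sigma_n^2+o_P(\eps^2)$. Together with \eqref{eq:orpyth} and \eqref{eq:sigma}, these facts prove both assertions. \qed

\subsection{Proof of Theorem \ref{thm:cov}}

By monotonicity it suffices to treat rational $\alpha$. Let $q_n(x)$ be the posterior $\alpha'$-quantile of $f(x)$, for a rational $\alpha'\in(0,1)$. For rational $\eta>0$ put
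\[
\varphi_+(z)=1\wedge(1-z/\eta)_+,\qquad\varphi_-(z)=\varphi_+(z+\eta),\qquad G_\pm(f)=\int\varphi_\pm\Big(\frac{f-q_n}\eps\Big)dP_X .
\]
We have $\varphi_-\le1_{\{z<0\}}\le1_{\{z\le0\}}\le\varphi_+$, so $\Pi_nG_-\le\alpha'\le\Pi_nG_+$. Theorem~\ref{thm:merge} gives $\Pi_nG_\pm=\nu_nG_\pm+o_P(1)$. The functionals $\eta\eps G_\pm$ are $1$-Lipschitz, so Lemma~\ref{lem:oracle}(c) gives $\nu_nG_\pm=G_\pm(f_0)+o_P(1)$. Hence
\[
G_-(f_0)-o_P(1)\le\alpha'\le G_+(f_0)+o_P(1).
\]
Both $P_X(f_0<q_n)$ and $P_X(f_0\le q_n)$ lie in $[G_-(f_0),G_+(f_0)]$. This interval has length at most $P_X(|f_0-q_n|\le\eta\eps)$, which by Lemma~\ref{lem:anti} can be made arbitrarily small by the choice of $\eta$. So both probabilities tend to $\alpha'$. The choices $\alpha'=\alpha/2$ and $\alpha'=1-\alpha/2$ give \eqref{eq:point}. The bound on the length follows from Chebyshev's inequality and Theorem~\ref{thm:rate}.

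For \eqref{eq:ball}, let $G_K(f)=\int\min\{(f-\hat f)^2/\eps^2,K\}\,dP_X$. The first two moments of $G_K$ are averages of bounded Lipschitz functions of one- and two-point marginals. By Theorem~\ref{thm:merge} with $q=1,2$, they agree under $\Pi_n$ and $\nu_n$ up to $o_P(1)$. Lemma~\ref{lem:oracle}(c) gives $\Var_{\nu_n}G_K=o_P(1)$. Thus $\Pi_n(G_K-\nu_nG_K)^2=o_P(1)$. By \eqref{eq:ui} we may let $K\to\infty$, and obtain
\[
\Pi_n\big|\,\|f-\hat f\|_2^2-\sigma_n^2\big|=o_P(\eps^2).
\]
With \eqref{eq:means} this shows that $r_\alpha=\sigma_n+o_P(\eps)$. Also $\|\bar f_n-f_0\|_2=\sigma_n+o_P(\eps)$, and \eqref{eq:sigma} completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:ord}}

We use the vector notation of Appendices \ref{app:series} and \ref{app:general}, with $N=n$. Let $\tilde\theta$ be the vector of $\tilde f_n$, and put $w=\tilde\theta-\hat\theta$ and $\varsigma^2=T+|w|^2$. The argument for \eqref{eq:orpyth}, in the empirical norm, gives $|\theta_0-\tilde\theta|=\varsigma+o_P(\sqrt k)$. By \eqref{eq:sigma} and Lemma~\ref{lem:oracle}(b), $\varsigma^2\ge T\ge ck$ with probability tending to one. It is therefore enough to show, for each $\eta\in(0,1)$, that the event
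\[
\Pi_Y\big(|u-w|\le(1-\eta)\varsigma\big)\ge1-\alpha
\]
has vanishing probability.

Suppose it occurs. By Lemma~\ref{lem:ord}(a) we may assume that a posterior mass of at least $(1-\alpha)/2$ satisfies in addition $|u|^2\ge T-\eta\varsigma^2/2$. For these $u$ we have $|u|\le2\varsigma$ and
\[
2\ip uw=|u|^2+|w|^2-|u-w|^2\ge\eta\varsigma^2/2 .
\]
Hence $w\neq0$ and $\ip u{w/|w|}\ge\eta\varsigma/4$. Since $|u|\le C\sqrt n$, this also forces $\varsigma\le C\sqrt n/\eta$. We can therefore choose $\rho\in\mathcal R$ with $4\varsigma\le\rho\le C\varsigma$. The supremum in Lemma~\ref{lem:ord}(b) is then at least $c(1-\alpha)\eta^2$, and this has vanishing probability. \qed

\section{Approximation of random series using deep neural networks}\label{app:net}

This section shows that the network prior contains a copy of the oracle prior.

\begin{lem}\label{lem:net}
Let $c_0>0$ be small enough. For all large $n$ and every $\xi^\lo$ there is a random pair $(\xi^\mi,f)$ such that $\xi^\mi$ has its law under $\mu$,
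\[
\|f-f_\xi^\flat\|_\infty\le\eps\ell^{-c_0}\quad\text{almost surely},\qquad\mathrm{law}(f)\le e^R\,\Pi .
\]
\end{lem}

\begin{proof}
Call a network \emph{small} if it has depth $O(\log n)$, width $\ell^{O(1)}$ and parameters of size $n^{O(1)}$. Small networks compute $\dist(\cdot,\ZZ)$ exactly on intervals of length $n^{O(1)}$, by iterating the tent map \cite{Telgarsky}. On fixed cubes they approximate products and tensor product cardinal B-splines uniformly within $1/n$; see \cite[Proposition~3]{Yarotsky} and \cite[Lemma~1]{Suzuki}. They approximate a fixed Lipschitz function within any given negative power of $\ell$ \cite[Theorem~1]{Yarotsky}. Real numbers are carried through a layer as their positive and negative parts.

\emph{Step 1: a table.} Let $(\omega_{ji})_{0\le i,j<H}$ be a matrix with entries in $[-n,n]$. Given inputs $a,b\in[0,H-1]$, form two consecutive layers of $H$ \emph{wide} neurons,
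\[
y_i=(a-i+1)_+,\qquad y'_j=\Big(\sum_i\omega_{ji}y_i+2nH^2\big(b-j+\tfrac12\big)\Big)_+,
\]
and let $\Lambda(a,b)=\sum_jy'_j$. We have $|\sum_i\omega_{ji}y_i|\le nH^2$. So for integers $a,b$,
\[
\Lambda(a,b)=\sum_{j\le b}\sum_{i\le a}(a-i+1)\,\omega_{ji}+nH^2(b+1)^2 .
\]
Modulo one, the map $(n^3\omega_{ji})\mapsto(n^3\Lambda(a,b))$ is given by a triangular integer matrix with unit diagonal. It is therefore a measure preserving bijection of the torus $(\RR/\ZZ)^{H^2}$. Put $U_{ab}=2\dist(n^3\Lambda(a,b),\ZZ)$. We use two kinds of table.
\begin{itemize}
\item In a \emph{random table} the $n^3\omega_{ji}$ are independent and uniform modulo one. The $U_{ab}$ are then independent and uniform on $[0,1]$.
\item In a \emph{fixed table} the $\omega_{ji}\in[0,n^{-3}]$ are chosen to produce prescribed values $U_{ab}\in[0,1]$.
\end{itemize}

\emph{Step 2: one block of a series.} Let $\phi$ be supported in $[-M/8,M/8]^t$, where $M$ is an integer, and let $Q$ be a function on $[0,1]$. On a fixed cube we want to compute
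\begin{equation}\label{eq:block}
\sum_{\iota\in\ZZ^t}Q(U_\iota)\,\phi(2^jz-l_0-M\iota).
\end{equation}
Put $\zeta=(2^jz-l_0)/M$. Let $\chi$ be the piecewise linear function of $\max_i\dist(\zeta_i,\ZZ)$ that equals $1$ up to $1/8$ and $0$ from $1/4$ on. Then \eqref{eq:block} equals $\chi\,Q(U_\iota)\,\phi(M(\zeta-\iota))$, where $\iota$ is the lattice point nearest to $\zeta$.

We need $\iota$ only when $\chi\ne0$, and then $\zeta_i+1/4\in[\iota_i,\iota_i+1/2]$. After an integer shift we may assume $0\le\iota_i<2^p$, with $p=j+O(1)$. The leading binary digit of $\iota_i$ is $1\wedge(2(\zeta_i+1/4-2^{p-1})+1)_+$. Subtracting its contribution and repeating gives all digits with a small network. For every input the computed digits lie in $[0,1]$.

Concatenate the digits of all coordinates and split them into two halves, padding with a zero if necessary. This encodes $\iota$ as a pair $(a,b)$ with $H^2\le C2^{jt}$, and Step~1 supplies $U_\iota$. Finally approximate $Q$ and $\phi$, truncate these approximations to a bounded interval, and multiply the three factors. Apart from the wide neurons, the whole block is a small network.

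\emph{Step 3: the regression function.} All values $v_i$ lie in a fixed bounded interval, and we work on slightly larger cubes. Split $h_i^\mi$ by level, generator and residue class modulo $M$. This gives $O(B)$ blocks \eqref{eq:block}, each multiplied by a factor at most $C\eps\ell^{\beta_i}$. For these we use random tables, and let $Q$ be the quantile function of the coefficient law. It is Lipschitz because the density is bounded below. The variables $Q(U_\iota)$ define $\xi^\mi$. Approximating $Q$ and $\psi_{ie}$ within a sufficiently negative power of $\ell$ makes the total error at most $\eps/\ell$. Each of these tables has at most $k\ell^C$ entries.

For the low part we use spline quasi-interpolation \cite[Chapter~12]{Schumaker}. A $C^r$ function $h$ is within $C2^{-jr}\|h\|_{C^r}$ of a series of B-splines of degree $r$ at level $j$, whose coefficients are bounded by $C\|h\|_\infty$. By \eqref{eq:levels}, $\|h_i^\lo\|_{C^r}\le C2^{(J_i-B)(r-\beta_i)}$. At level $j=J_i-\lfloor B(r-\beta_i)/(2r)\rfloor$ the error is at most $\eps\ell^{-c}$, and there are at most $k\ell^{-c}$ coefficients. We compute this series by boundedly many blocks with fixed tables and affine $Q$.

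Run all blocks one after another, carrying along the node values and a running sum. Nodes with an argument that is not an input coordinate are uniformly Lipschitz. So the output is within $C\eps\ell^{-c}$ of $f_\xi$, whatever the high coefficients are. This remains true after truncation to $[-F,F]$, and by Lemma~\ref{lem:lin} it also holds with $f_\xi^\flat$ in place of $f_\xi$. The network has depth $L_0=O(\log^2n)$. Each layer has $\ell^{O(1)}$ \emph{ordinary} neurons and at most $\sqrt k\,\ell^C$ wide ones. Two consecutive layers both contain wide neurons only within a table.

\emph{Step 4: rescaling.} Let $K=n^{O(1)}$ be a sufficiently large power of two. By positive homogeneity we may multiply the neurons of layer $m$ by $K^{-m}$, except that neurons of type $y_i$ are multiplied by $K^{-m-1}$. This leaves the table entries unchanged. All other parameters become at most $1/n$ in absolute value, and all wide neurons take values at most $n^{-5}$. We restore the scale of the output by $O(\log^3n)$ further layers, each of which doubles its positive and negative parts. Only $O(\log^3n)$ weights outside the tables then exceed $1/n$, and they are at most $2$ in absolute value.

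\emph{Step 5: prior mass.} Embed this network in the architecture with the same depth $L=O(\log^3n)$ and with width $W=\lceil\sqrt k\,\ell^C\rceil$. By Assumption~\ref{ass:prior}, $-\log\pi(L,W)\le k/\ell$. We \emph{prescribe} the following parameters:
\begin{itemize}
\item the biases of the used neurons and of the output;
\item all weights leaving an input or an ordinary neuron, with target zero if they enter an unused neuron;
\item all weights from a wide neuron to an ordinary neuron;
\item the entries of the fixed tables.
\end{itemize}
Their number is at most $LW\ell^C+Ck\ell^{-c}\le Ck\ell^{-c}$. Let $\mathcal G$ be the event that each is within $\exp(-\log^5n)$ of its target, that each unused neuron has bias in $[-n,-1/n]$, and that all other parameters outside the random tables lie in $[-n,n]$.

Suppose that $\mathcal G$ holds and the random table entries lie in $[-n,n]$. By induction over the layers, all unused neurons vanish on $[0,1]^d$, and each used neuron is within $\exp(C\log^4n-\log^5n)$ of its intended value. Indeed, the wide neurons contribute at most $2Wn^{-4}$ to an unused neuron and the other neurons contribute less, so its bias keeps it at zero. Among used neurons, values and errors grow by a factor at most $n^C$ per layer.

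Consider the negative logarithm of the probability of $\mathcal G$. A prescribed parameter with target at most $1/n$ contributes at most $2\log^5n$. Each of the $O(\log^3n)$ larger targets contributes at most $CW$ more. Each unused bias contributes $O(1)$, and the remaining conditions contribute $o(1)$ together. The total is at most $Ck\ell^{-c}\log^5n$.

It remains to treat an entry $\omega$ of a random table. Its density is unimodal and bounded by $\sqrt W$. On $\{|\omega|\le n\}$, the sub-probability density of $n^3\omega$ modulo one is a Riemann sum with mesh $n^{-3}$, so it is at least $1-n^{-2}$ everywhere. Thinning gives a sub-measure of the law of $\omega$, of mass $1-n^{-2}$, under which $|\omega|\le n$ and $n^3\omega$ is exactly uniform modulo one. There are fewer than $n$ such entries, so the product of these sub-measures has mass at least $1/2$.

Draw the random tables from the normalized product, and the other parameters from the prior conditioned on $\mathcal G$. The resulting function $f$ has the required properties when $c_0$ is small.
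\end{proof}

\section{Random series and the oracle posterior}\label{app:series}

At any point only boundedly many terms of each level in \eqref{eq:series} are non-zero. Hence the level $j$ part $g_{ij}$ of $g_i$ satisfies, uniformly in $\xi$,
\begin{equation}\label{eq:levels}
\|g_{ij}\|_{C^p}\le C2^{j(p-\beta_i)},\qquad0\le p\le r .
\end{equation}
For $a\in\ZZ$ put $m_a=C\sum_i2^{at_i}$ and $\eta_a=C\sum_i2^{-a\beta_i}$. Then $m_a\to0$ as $a\to-\infty$, and $\eta_a\to0$ as $a\to\infty$.

\begin{lem}\label{lem:lin}
If $c_0$ is small enough, then $\|f_\xi-f_\xi^\flat\|_\infty\le\eps\ell^{-c_0}$ for all $\xi$. For each $a\in\ZZ$ there is a linear space $V_a$, determined by $\xi^\lo$ and of dimension at most $m_ak$, such that each function in the support of $\nu$ is within uniform distance $\eta_a\eps$ of $f^\lo+V_a$.
\end{lem}

\begin{proof}
By \eqref{eq:levels}, $\|h_i^\mi\|_\infty\le\eps\ell^C$ and $\|h_i^\hi\|_\infty\le\eps\ell^{-c}$. If $\beta_i>1$, then $h_i^\lo$ is uniformly bounded in $C^{1+c}$ on bounded sets, and $\|\nabla h_i^\mi\|_\infty\le n^{-c}$. Induction gives $|v_i-v_i^\lo|\le\eps\ell^C$. Taylor's formula then gives
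\[
v_i-v_i^\lo=\nabla h_i^\lo(v^\lo_{S_i})\cdot(v_{S_i}-v^\lo_{S_i})+h_i^\mi(v^\lo_{S_i})+O(\eps\ell^{-c}).
\]
The gradient term is absent if all arguments are input coordinates. Solving this linear recursion gives \eqref{eq:flat}, with bounded $b_i$. For $V_a$ take the span of the functions $b_i\,\psi_{ie}(2^jv^\lo_{S_i}-l)$ at the middle levels $j\le J_i+a$, and use \eqref{eq:levels}.
\end{proof}

We will use samples of size $N=n+q$, with $q\ge0$ fixed and all other quantities still those belonging to $n$. A function $f$ is represented by the vector $\theta=(f(X_i))_{i\le N}$. In particular $\theta_0$, $\theta^\flat$ and $\theta^\lo$ represent $f_\xi$, $f_\xi^\flat$ and $f^\lo$, and $|\theta_0-\theta^\flat|^2\le R$. We keep the symbols $\nu$ and $\Pi$ for the laws of these vectors. Let $P_a$ be the orthogonal projection of $\RR^N$ onto the vectors representing $V_a$.

Let $\PP^\flat$ be the joint law under which $\xi\sim\mu$ and the data come from $f_\xi^\flat$. Events $\mathcal E_n$ may depend on $\xi$, the data and an independent randomization. We call them \emph{negligible} if $\PP^\flat(\mathcal E_n)\le n^{O(1)}e^{-3R}$.

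\begin{lem}\label{lem:negl}
If the events $\mathcal E_n$ are negligible, then for almost every $\xi$ we have $\PP_{f_\xi}(\mathcal E_n)\le e^{-R/2}$ for all large $n$.
\end{lem}

\begin{proof}
The Cauchy--Schwarz inequality, applied to the likelihood ratio, gives
\begin{equation}\label{eq:cs}
\PP_f(\mathcal E)^2\le\exp\big(N\|f-f'\|_\infty^2\big)\,\PP_{f'}(\mathcal E).
\end{equation}
Hence $\int\PP_{f_\xi}(\mathcal E_n)\,d\mu\le n^{O(1)}e^{-R}$. Since $R\ge n^c$, Markov's inequality and the Borel--Cantelli lemma apply.
\end{proof}

For $y\in\RR^N$ let $\nu_y(d\theta)\propto e^{-|y-\theta|^2/2}\nu(d\theta)$. Denote its mean by $\hat\theta(y)$ and its covariance matrix by $\Sigma(y)$, and put $T=\tr\Sigma$. The measure $\nu$ is an affine image of a log-concave measure, so $\nu_y$ is $1$-strongly log-concave on its affine hull. The concentration inequality for such measures \cite{Ledoux} states that
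\begin{equation}\label{eq:conc}
\nu_y\exp\big(\lambda(G-\nu_yG)\big)\le e^{\lambda^2/2}\qquad\text{for all $\lambda\in\RR$ and all $1$-Lipschitz $G$}.
\end{equation}
In particular $\Var_{\nu_y}G\le1$ and $0\le\Sigma\le\Id$.

\begin{lem}\label{lem:oracle}
\begin{enumerate}
\item[(a)] For all $y$, $a$ and $\mathcal I\subset\{1,\dots,N\}$,
\[
\tr(\Id-P_a)\Sigma\le N\eta_a^2\eps^2,\qquad\sum_{i\in\mathcal I}\Sigma_{ii}\le m_ak+|\mathcal I|\,\eta_a^2\eps^2 .
\]
In particular $T\le Ck$.
\item[(b)] Outside a negligible event, $\big|\|f-f'\|_2^2-\|f-f'\|_n^2\big|\le\eps^2/\log^2n$ for all $f,f'$ in the support of $\nu$.
\item[(c)] Let $G=G_n$ be functionals determined by $\DD_n$ and $\xi^\lo$ that are $1$-Lipschitz for $\|\cdot\|_2$ or for $\|\cdot\|_n$. For almost every $\xi$, under $\PP_{f_\xi}$, we have $G(f_\xi)=\nu_nG+o_P(\eps)$ and $\Var_{\nu_n}G=o_P(\eps^2)$.
\end{enumerate}
\end{lem}

\begin{proof}
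(a) The first bound follows from Lemma~\ref{lem:lin}. For the second, split $\RR^{\mathcal I}$ into the restriction of $V_a$ and its orthogonal complement. The total variance in the first space is at most its dimension, because $\Sigma\le\Id$. Lemma~\ref{lem:lin} bounds the total variance in the second.

(b) The differences $f-f'$ are bounded by $\eps\ell^C$, and depend linearly on at most $k\ell^C$ bounded coefficients. They have a uniform $n^{-2}$-net with at most $\exp(k\ell^C)$ elements. For each element, Hoeffding's inequality bounds the probability of a deviation $\eps^2/(2\log^2n)$ by $2\exp(-n\ell^{-C})$. Since $k\le n^{1-c}$, a union bound suffices.

(c) Let $\tilde G(f)=\inf_{f'}\{G(f')+\|f-f'\|_n\}$, with $f'$ ranging over the support of $\nu$. On the event in (b), $|G-\tilde G|\le\eps/\log n$ on that support. As a function of $\theta$, $\tilde G$ is $n^{-1/2}$-Lipschitz. By \eqref{eq:conc}, its variance is at most $1/n$, and
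\[
\nu_n\big(|\tilde G-\nu_n\tilde G|>\eps/\log n\big)\le2e^{-k/(2\log^2n)}\le e^{-3R}.
\]
Under $\PP^\flat$, the law of $f_\xi^\flat$ given the data and $\xi^\lo$ is $\nu_n$. So $|G(f_\xi^\flat)-\nu_nG|\le3\eps/\log n$ outside a negligible event. Now apply Lemmas \ref{lem:lin} and \ref{lem:negl}.
\end{proof}

The last lemma of this section is the only place where regularity is needed.

\begin{lem}\label{lem:anti}
Let the functions $\tilde f_n$ be determined by $\DD_n$ and $\xi^\lo$. For almost every regular $\xi$ and every $\delta>0$ there is $\eta>0$ such that
\[
\PP_{f_\xi}\Big(P_X\big(|f_\xi-\tilde f_n|\le\eta\eps\big)>\delta\Big)\longrightarrow0 .
\]
\end{lem}

\begin{proof}
Fix a node $i$ with $\tau_i>0$ and $\beta_i/t_i=s$, and fix the coefficients of all other nodes. Then $\Phi=v_{S_i}$ is a fixed map, and we may assume that $\Phi(X)$ has a density $p$. Write $f_\xi(x)=\Psi(x,g_i(\Phi(x)))$. The derivative $\Psi'$ in the second argument is bounded and uniformly continuous.

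Fix a generator $\psi$ of this node, and let $O=\{|\psi|>\|\psi\|_\infty/2\}$. A \emph{class} consists of the coefficients of $\psi$ at one level $J_i+a$, with $a\ge0$ fixed, whose index $l$ lies in one residue class modulo $M$. Here $M$ is so large that the corresponding supports are disjoint. Only $O(k)$ members of a class affect $f_\xi$. Let $g^*$ and $f^*$ be obtained from $g_i$ and $f_\xi$ by setting the class to zero. For an integer $K$ and $l$ in the class, put
\begin{align*}
\mathcal X_l&=\big\{x:\ p(\Phi(x))\le K,\ \ |\Psi'(x,g^*(\Phi(x)))|\ge1/K,\ \ 2^{J_i+a}\Phi(x)-l\in O\big\},\\
\Upsilon_l&=P_X\big(x\in\mathcal X_l:\ |f_\xi(x)-\tilde f_n(x)|\le\eta\eps\big).
\end{align*}
In the next paragraph, constants may depend on $a$ and $K$, but not on $\eta$.

Condition on all coefficients outside the class, and suppose first that the data come from $f^*$. Then $\tilde f_n$ is independent of the class. Given the data, $\Upsilon_l$ depends only on the $l$th coefficient, and $0\le k\Upsilon_l\le C$. For $x\in\mathcal X_l$, the value $f_\xi(x)$ is monotone in that coefficient, with slope at least $c\eps$. The coefficient has a bounded density, so $\EE\,k\Upsilon_l\le C\eta$. For $\lambda,\delta'>0$, Chernoff's bound gives
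\[
\PP\Big(\sum_l\Upsilon_l>\delta'\Big)\le\exp\big(-k(\lambda\delta'-C\eta e^{C\lambda})\big).
\]
Choosing $\lambda$ large and then $\eta$ small makes the factor multiplying $k$ as large as we wish. Since $\|f_\xi-f^*\|_\infty\le C\eps$, inequality \eqref{eq:cs} then gives $\int\PP_{f_\xi}(\sum_l\Upsilon_l>\delta')\,d\mu\le e^{-k}$. This is summable in $n$. So the integrand tends to zero for almost every $\xi$, simultaneously for all classes, all $K$ and all rational $\delta'$.

It remains to see that, for regular $\xi$, the sets $\mathcal X_l$ of finitely many classes cover all but $\delta/2$ of the mass of $P_X$. We have $\|g_i-g^*\|_\infty\to0$, so by regularity the first two conditions exclude mass at most $\delta/4$ when $K$ is large. On a cube with integer corners, consider the points $z$ with $2^{J_i+a}z\notin O+\ZZ^{t_i}$ for all $0\le a\le a_0$. The doubling map is measure preserving and ergodic. So the Lebesgue measure of this set does not depend on $J_i$, and tends to zero as $a_0\to\infty$. Choose $a_0$ to make it at most $\delta/(4K)$. Finally take $\delta'$ smaller than $\delta/2$ divided by the number of classes with $a\le a_0$.
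\end{proof}

\section{Merging and spread of posterior distributions}\label{app:general}

The arguments of this section use the network prior only through its boundedness and Lemma~\ref{lem:net}.

\subsection{Comparison of posteriors: general form}

The first lemma is a finite dimensional consequence of the Gaussian change of variables formula; compare \cite{Ramer}.

\begin{lem}\label{lem:ramer}
Let $Z\sim N(0,\Id)$, and let $h:\RR^N\to\RR^N$ be $C^1$ with $\|\nabla h\|_{op}\le1$. For $|\lambda|\le1/2$,
\[
\EE\exp\Big(\lambda\big(\ip Z{h(Z)}-\tr\nabla h(Z)\big)-\lambda^2|h(Z)|^2/2-\lambda^2\|\nabla h(Z)\|_{HS}^2\Big)\le1 .
\]
\end{lem}

\begin{proof}
The map $z\mapsto z-\lambda h(z)$ is injective. So with $\phi$ the standard normal density,
\[
\int\phi(z-\lambda h)\det(\Id-\lambda\nabla h)\,dz\le1 .
\]
For $j\ge2$ we have $|\tr(\nabla h)^j|\le\|\nabla h\|_{HS}^2$. The power series of the logarithm then gives $\log\det(\Id-\lambda\nabla h)\ge-\lambda\tr\nabla h-\lambda^2\|\nabla h\|_{HS}^2$.
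\end{proof}

In this subsection $\Pi$ may be any compactly supported prior on $\RR^N$. Put
\[
M_\nu(y)=\int e^{-|y-\theta|^2/2}\,\nu(d\theta),\qquad M_\Pi(y)=\int e^{-\gamma|y-\theta|^2/2}\,\Pi(d\theta).
\]
Let $\Pi_y$ be the corresponding posterior, with mean $\bar\theta(y)$ and covariance matrix $\bar\Sigma(y)$. Then $\nabla\hat\theta=\Sigma$ and $\nabla\bar\theta=\gamma\bar\Sigma$. Define
\[
u=\theta-\hat\theta(y),\qquad\Delta=\Pi_yu,\qquad A=\Pi_y|u|^2=|\Delta|^2+\tr\bar\Sigma,\qquad D=\Pi_y\ip{y-\theta}u+T,
\]
\[
\Gamma_\lambda=\frac\kappa2(A-T)+(\kappa+\lambda)D-\lambda^2\Big(\frac A2+T\Big).
\]
We say that $\Pi$ \emph{contains $\nu$ at cost $R'$} if there is a random pair $(\theta^\flat,\theta)$ with $\theta^\flat\sim\nu$, $|\theta-\theta^\flat|^2\le R'$ and $\mathrm{law}(\theta)\le e^{R'}\Pi$. By Lemma~\ref{lem:net}, the network prior contains $\nu$ at cost $R$, for every design.

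\begin{lem}\label{lem:exp}
Suppose that $\Pi$ contains $\nu$ at cost $R'$, and let $Y=\theta^\flat+Z$. Then $\EE\exp(\Gamma_\lambda(Y)/2)\le e^{R'}$ for $|\lambda|\le1/2$. If $\gamma=1$, then also $\EE[M_\nu(Y)/M_\Pi(Y)]\le e^{2R'}$.
\end{lem}

\begin{proof}
Take $Z$ independent of the pair, and let $\EE_y$ be the conditional expectation given $Y=y$. Put $\chi(y)=\gamma\,\EE_y\ip{y-\theta^\flat}{\theta-\theta^\flat}$. By Jensen's inequality,
\[
\EE e^{-\chi(Y)}\le\EE e^{-\gamma\ip Z{\theta-\theta^\flat}}\le e^{R'/2}.
\]
Note that $\EE_y|y-\theta^\flat|^2=|y-\hat\theta|^2+T$. A second use of Jensen's inequality gives
\begin{align*}
M_\Pi(y)&\ge e^{-R'}M_\nu(y)\,\EE_y\exp\big(|y-\theta^\flat|^2/2-\gamma|y-\theta|^2/2\big)\\
&\ge M_\nu(y)\exp\Big(-\tfrac32R'+\chi(y)+\tfrac\kappa2\big(|y-\hat\theta|^2+T\big)\Big).
\end{align*}
This proves the last assertion.

Now let $\theta$ be arbitrary, and put $D_\theta=\ip{y-\theta}u+T$. Expanding $y-\hat\theta=(y-\theta)+u$ shows that
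\[
|y-\theta|^2-|y-\hat\theta|^2-T=-(|u|^2-T)-2D_\theta .
\]
Consequently
\[
\frac{d\Pi_y}{d\Pi}(\theta)\le\frac{e^{-|y-\theta|^2/2}}{M_\nu(y)}\exp\Big(\tfrac32R'-\chi(y)-\tfrac\kappa2(|u|^2-T)-\kappa D_\theta\Big).
\]
Jensen's inequality for $\Pi_y$ therefore gives
\[
e^{\chi(y)+\Gamma_\lambda(y)}\le\frac{e^{3R'/2}}{M_\nu(y)}\int e^{-|y-\theta|^2/2}\exp\big(\lambda D_\theta-\lambda^2|u|^2/2-\lambda^2T\big)\,\Pi(d\theta).
\]
Integrate against the density $(2\pi)^{-N/2}M_\nu(y)$ of $Y$. For each $\theta$ apply Lemma~\ref{lem:ramer} to $h(z)=\theta-\hat\theta(\theta+z)$, for which $\nabla h=-\Sigma$ and $\|\Sigma\|_{HS}^2\le T$. We obtain $\EE e^{\chi+\Gamma_\lambda}\le e^{3R'/2}$. The Cauchy--Schwarz inequality and the bound on $\EE e^{-\chi}$ finish the proof.
\end{proof}

From now on $\EE$ denotes expectation under the fixed truth $f_\xi$, so that $Y=\theta_0+Z$. For an orthogonal projection $P$ that does not depend on $Z$, Stein's identity gives
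\begin{equation}\label{eq:stein}
\EE\ip{P\Delta}Z=\EE\tr P(\gamma\bar\Sigma-\Sigma).
\end{equation}

\begin{lem}\label{lem:fixed}
For each $n$ consider at most $n$ pairs $(\Pi,\lambda)$, where $|\lambda|\le1/2$ is deterministic and $\Pi$ is a prior on $[-F-1,F+1]^N$ that contains $\nu$ at cost $6R$. The priors may depend on the design, on $\xi^\lo$ and on an independent randomization. For almost every $\xi$ and all large $n$, every pair satisfies
\[
\EE\,\Gamma_\lambda\le CR,\qquad\EE|\Delta|^2\le-2\,\EE D+CR .
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:exp}, the event $\{\Gamma_\lambda>18R\}$ is negligible. Under $\PP^\flat$ the conditional law of $\theta^\flat$ is $\nu_Y$. So by \eqref{eq:conc}, the event $\{\ip{\theta^\flat-\hat\theta}\Delta>\sqrt{6R}\,|\Delta|\}$ is negligible too. All variables involved have second moments $n^{O(1)}$. By Lemma~\ref{lem:negl}, these events therefore contribute $o(1)$ to expectations. This proves the first inequality. Since $|\theta_0-\theta^\flat|^2\le R$, it also gives
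\[
\EE\ip{\theta_0-\hat\theta}\Delta\le C\sqrt R\,\EE|\Delta|+o(1)\le\tfrac12\EE|\Delta|^2+CR .
\]
By definition, $D=\ip{Z+\theta_0-\hat\theta}\Delta-|\Delta|^2-\tr\bar\Sigma+T$. Using \eqref{eq:stein} with $P=\Id$, we find
\[
\EE D=\EE\ip{\theta_0-\hat\theta}\Delta-\EE|\Delta|^2-\kappa\,\EE\tr\bar\Sigma\le-\tfrac12\EE|\Delta|^2+CR .\qedhere
\]
\end{proof}

\subsection{Merging in nonparametric regression}

Let $d_{BL}$ denote the bounded Lipschitz distance between probability measures.

\begin{thm}\label{thm:merge}
Let Assumptions \ref{ass:prior}, \ref{ass:power} and \ref{ass:truth} hold. Let $x_1,\dots,x_q$ be i.i.d.\ from $P_X$ and independent of the data. Let $\mathcal P_n$ and $\mathcal Q_n$ be the laws of $((f-\hat f)(x_l)/\eps)_{l\le q}$ under $\Pi_n$ and $\nu_n$. For almost every $\xi$ and every $q$, we have $\EE\,d_{BL}(\mathcal P_n,\mathcal Q_n)\to0$. For $q=1$, moreover,
\begin{equation}\label{eq:ui}
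\lim_{K\to\infty}\limsup_{n\to\infty}\EE\int(z^2-K)_+\,d(\mathcal P_n+\mathcal Q_n)=0 .
\end{equation}
\end{thm}

\begin{proof}
Add responses at the points $X_{n+l}=x_l$, so that $N=n+q$. Steps 1--4 concern this larger sample, whose observations are exchangeable.

\emph{Step 1: means and total spread.} We have $\kappa\to0$, $R/\kappa=o(k)$ and $T\le Ck$. Note that
\[
\Gamma_{-\kappa}=\frac\kappa2\big((1-\kappa)A-(1+2\kappa)T\big),\qquad\Gamma_{-\sqrt\kappa}=-\frac32\kappa T-(\sqrt\kappa-\kappa)D .
\]
Lemma~\ref{lem:fixed} therefore gives $-\EE D\le o(k)$, and
\begin{equation}\label{eq:step1}
\EE A\le\EE T+o(k),\qquad\EE|\Delta|^2=o(k).
\end{equation}

\emph{Step 2: location of the spread.} Fix $a$ and let $P=P_a$. Since $\EE|PZ|^2\le m_ak$, the left side of \eqref{eq:stein} is $o(k)$. Thus $\EE\tr P\bar\Sigma=\EE\tr P\Sigma+o(k)$. With \eqref{eq:step1} and Lemma~\ref{lem:oracle}(a), this gives
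\begin{equation}\label{eq:step2}
\EE\,\Pi_Y|(\Id-P)u|^2\le\EE A-\EE\tr P\bar\Sigma\le(\eta_a^2+o(1))k .
\end{equation}
The same bound holds for $\nu_Y$. Also $\EE A\ge\EE\tr P\bar\Sigma\ge\EE T-(\eta_a^2+o(1))k$. Letting $a\to\infty$ shows that $\EE A=\EE T+o(k)$.

\emph{Step 3: marginals at design points.} For $\zeta\in\RR^q$ put $w=\eps^{-1}\sum_l\zeta_lPe_{n+l}$, where the $e_i$ are the standard basis vectors. Exchangeability gives
\[
\EE|Pe_i|^2\le m_ak/N=O(\eps^2),\qquad\EE(P\Delta)_i^2\le\EE|\Delta|^2/N=o(\eps^2).
\]
Hence $|w|=O_P(1)$ and $\EE\ip w{\Delta(Y)}^2\to0$. Shifting the data tilts both posteriors exponentially. With $u=\theta-\hat\theta(Y)$, this gives the identity
\begin{equation}\label{eq:laplace}
\gamma^{-1}\log\Pi_Ye^{\gamma\ip wu}-\log\nu_Ye^{\ip wu}=\int_0^1\ip w{\Delta(Y+\sigma w)}\,d\sigma .
\end{equation}
Given the design, $w$ is fixed, and the likelihood ratio of $Y+\sigma w$ to $Y$ has second moment at most $e^{|w|^2}$. So the conditional mean absolute value of the right side is at most
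\[
e^{|w|^2/2}\,\EE\big[\ip w{\Delta(Y)}^2\,\big|\,X_1,\dots,X_N\big]^{1/2}.
\]
It follows that \eqref{eq:laplace} tends to zero in probability. By \eqref{eq:conc}, $0\le\log\nu_Ye^{\ip wu}\le|w|^2/2$.

Restrict to the event $\sum_l|Pe_{n+l}|^2\le K\eps^2$, which has probability $1-O(1/K)$. Every subsequence has a further subsequence along which \eqref{eq:laplace} tends to zero almost surely for all rational $\zeta$. Consider the law of $(\gamma(Pu)_{n+l}/\eps)_l$ under $\Pi_Y$ and the law of $((Pu)_{n+l}/\eps)_l$ under $\nu_Y$. Along that subsequence their Laplace transforms stay bounded at each rational point, and their difference tends to zero. Both sequences of laws are thus tight, and their limits along any common subsequence have the same Laplace transform. Hence their distance $d_{BL}$ tends to zero in probability.

The factor $\gamma\to1$ can be dropped. By \eqref{eq:step2} and exchangeability, replacing $Pu$ by $u$ changes the expected distance by at most $C\eta_a+o(1)$. Letting $a\to\infty$, we conclude that the laws of $(u_{n+l}/\eps)_l$ under $\Pi_Y$ and $\nu_Y$ have expected distance tending to zero.

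\emph{Step 4: uniform integrability.} The set $\mathcal I=\{i:\Sigma_{ii}>K\eps^2\}$ has at most $CN/K$ elements. Lemma~\ref{lem:oracle}(a) and exchangeability give
\[
\EE\big[\eps^{-2}\Sigma_{ii}\,1\{\Sigma_{ii}>K\eps^2\}\big]\le m_a+C\eta_a^2/K .
\]
This is small if we take $a$ very negative and then $K$ large. The marginals of $\nu_Y$ are log-concave, so $\nu_Yu_i^4\le C\Sigma_{ii}^2$. These two facts show that
\[
\lim_{K\to\infty}\limsup_{n\to\infty}\EE\,\nu_Y(u_i^2/\eps^2-K)_+=0 .
\]
The same holds for $\Pi_Y$. To see this, write $(z^2-K)_+=z^2-z^2\wedge K$. The expectations of the first term agree up to $o(1)$ by Step~2, and those of the second term by Step~3.

\emph{Step 5: removing the extra responses.} The density of $\Pi_n$ with respect to the posterior based on all $N$ observations is proportional to
\[
\exp\Big(\gamma\sum_{i>n}\big(u_i^2/2-(Y_i-\hat\theta_i)u_i\big)\Big).
\]
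The same holds for $\nu_n$, with $\gamma$ replaced by $1$. Here $|u_i|\le C$ and $|Y_i-\hat\theta_i|\le|Z_i|+C$, while $u_i\to0$ in posterior probability. So removing the responses changes each posterior by $o_P(1)$ in total variation. The distance $d_{BL}$ is translation invariant, and the first assertion follows from Step~3.

Now let $q=1$. On the event $\{|Z_N|\le1\}$ both densities are bounded by a constant. On this event, Step~4 thus gives uniform square integrability of $u_N/\eps$ under $\Pi_n$ and $\nu_n$. By Jensen's inequality it also gives this for the shift $(\hat f(x_1)-\hat\theta_N)/\eps=\nu_nu_N/\eps$. The event has a fixed positive probability and is independent of $(\mathcal P_n,\mathcal Q_n)$. This proves \eqref{eq:ui}.
\end{proof}

\subsection{Spread of the ordinary posterior}

For $\gamma=1$ the upper bound on $A$ in \eqref{eq:step1} is not available. We show instead that the posterior has at least the oracle spread, and that it favours no direction at any scale. Let $N=n$, and let $\mathcal R$ be the set of powers of two in $[2\eta_0\sqrt k,\,n]$.

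\begin{lem}\label{lem:ord}
Let $\gamma=1$, and let Assumptions \ref{ass:prior} and \ref{ass:truth} hold. For almost every $\xi$, the following hold in probability.
\begin{enumerate}
\item[(a)] $\Pi_Y(|u|^2\le T-\eta k)\to0$ for every $\eta>0$.
\item[(b)] $\displaystyle\sup_{\rho\in\mathcal R}\ \sup_{|e|=1}\ \rho^{-2}\,\Pi_Y\big[\ip ue^2\,1\{|u|\le\rho/2\}\big]\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:exp}, outside a negligible event,
\begin{equation}\label{eq:evid}
M_\Pi(Y)\ge e^{-5R}M_\nu(Y).
\end{equation}

(a) Fix $a$, and let $P=P_a$ and $\hat z=P(y-\hat\theta)$. Stein's unbiased risk estimate is $\hat T=|\hat z|^2-\tr P+2\tr P\Sigma$. For fixed $\theta$ and $z=y-\theta$, apply Lemma~\ref{lem:ramer} to $h=P(z+2u)=\hat z+Pu$. Its derivative is $P(\Id-2\Sigma)$, and $\ip zh-\tr\nabla h=\hat T-|Pu|^2$. So if $Y=\theta+Z$, the variable
\[
\Xi_\lambda=\lambda(\hat T-|Pu|^2)-\lambda^2(|\hat z|^2+|Pu|^2+\tr P)
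\]
has exponential moment at most one.

Take $\lambda=\sqrt{R/k}$. Integrating over $\theta$ shows that $(M_\Pi/M_\nu)\,\Pi_Ye^{\Xi_\lambda}$ and $\nu_Ye^{\Xi_{-\lambda}}$ have $\PP^\flat$-expectation at most one. Outside a negligible event, therefore,
\[
\Pi_Ye^{\Xi_\lambda}\le e^{8R},\qquad\nu_Ye^{\Xi_{-\lambda}}\le e^{3R}.
\]
By Lemma~\ref{lem:oracle}, $|\hat z|\le|PZ|+|\theta_0-\hat\theta|=O_P(\sqrt k)$. Jensen's inequality in the second bound gives $\hat T\ge\tr P\Sigma-o_P(k)$. Markov's inequality in the first gives $(1+\lambda)|Pu|^2\ge\hat T-o_P(k)$ with posterior probability at least $1-e^{-R}$. Finally $\tr P\Sigma\ge T-\eta_a^2k$, and $a$ can be taken large.

(b) Let $P=P_0$. For $\rho\in\mathcal R$ put $\mathcal S_\rho=\{\theta:|(\Id-P)(\theta-\theta^\lo)|\le\rho\}$. The support of $\nu$ lies in $\mathcal S_{\rho/2}$, so $\mathcal S_\rho$ contains $\{|u|\le\rho/2\}$. Let $\tilde\Pi$ be the normalization of $1_{\mathcal S_\rho}\Pi+e^{-5R}\nu$. Under \eqref{eq:evid} we have $\tilde\Pi_Y\ge\Pi_Y/2$ on $\mathcal S_\rho$.

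We perturb $\tilde\Pi$ by a random Fourier feature \cite{RR}. Let $\varphi(\theta)=\cos(\ip\omega\theta/\rho+U)$, where $\omega\sim N(0,\Id)$ and $U$ is uniform on $[0,2\pi]$, independently of each other and of the data. The two priors proportional to $(1\pm\varphi/2)\tilde\Pi$ contain $\nu$ at cost $6R$. For either of them, Lemma~\ref{lem:fixed} with $\lambda=-\sqrt R/\rho$ gives
\[
\EE|\Delta|^2\le\frac{\sqrt R}\rho\,\EE A+C\sqrt R\,\rho .
\]
These priors are supported in $\mathcal S_\rho$, so $\tr(\Id-P)\bar\Sigma\le\rho^2$. By \eqref{eq:stein}, $\EE\tr P\bar\Sigma\le Ck+\EE|\Delta|^2$. Hence $\EE A\le2\,\EE|\Delta|^2+C\rho^2$, and it follows that $\EE|\Delta|^2\le C\sqrt R\,\rho$.

Now $\tilde\Pi_Y[\varphi u]$ is the difference of the two vectors $\tilde\Pi_Y[(1\pm\varphi/2)u]$. Each has norm at most $3/2$ times that of the corresponding $\Delta$. Therefore $\EE|\tilde\Pi_Y[\varphi u]|^2\le C\sqrt R\,\rho$. On the other hand, averaging over $(\omega,U)$ alone gives
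\begin{align*}
\EE_{\omega,U}\big|\tilde\Pi_Y[\varphi u]\big|^2
&=\frac12\iint\ip u{u'}\,e^{-|u-u'|^2/(2\rho^2)}\,d\tilde\Pi_Y\,d\tilde\Pi_Y\\
&=\frac12\sum_{j\ge0}\frac1{j!\,\rho^{2j}}\Big|\tilde\Pi_Y\big[e^{-|u|^2/(2\rho^2)}u^{\otimes(j+1)}\big]\Big|^2\\
&\ge\frac1{2\rho^2}\sup_{|e|=1}\Big(\tilde\Pi_Y\big[e^{-|u|^2/(2\rho^2)}\ip ue^2\big]\Big)^2,
\end{align*}
where the last line keeps only the term $j=1$. On the event \eqref{eq:evid}, the inner supremum in (b) thus has second moment at most $C\sqrt R/\rho$. Summing over $\rho\in\mathcal R$ gives $C\sqrt{R/k}\to0$.
\end{proof}

\end{document}
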